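\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ruleone}{Rule 1*}
\newtheorem*{ruletwo}{Rule 2*}
\newcommand{\Rule}[1]{\textnormal{\textsc{Rule}~#1}}
\newcommand{\Dom}{\textsc{Dominating Set}}
\newcommand{\Oh}[1]{\mathcal O(#1)}
\newcommand{\tp}{\mathsf{top}}

\title{Exhausting Two Classical Reduction Rules for Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \Dom{} one looks for as few nodes as possible whose closed neighborhoods cover a graph with $n$ nodes and $m$ edges.
Geis et al.\ recently showed that one pass of \Rule{1} of Alber, Fellows and Niedermeier takes time $\Oh{n+m}$.
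However, a pass can enable further applications, and repeating it until nothing changes can take time $\Theta(n(n+m))$.

We reach this fixed point deterministically in time $\Oh{(n+m)\log n}$, for the stronger form of the rule that disregards nodes which are already dominated.

We also address the question of Geis et al.\ about rules of higher order.
We find all pairs to which \Rule{2} applies in time $\Oh{n(n+m)}$, where the original bound is $\Oh{n^4}$.
We apply both rules exhaustively, with annotations in place of gadgets, in expected time $\Oh{n(n+m)\log^2 n}$, where the original bound is $\Oh{n^5}$.
Under the Orthogonal Vectors conjecture, these two results are optimal on sparse graphs up to a factor $n^{o(1)}$.
\end{abstract}

\section{Introduction}

A set of nodes of a graph $G=(V,E)$ is dominating if its closed neighborhood is $V$, and \Dom{} is the problem of finding a smallest such set.
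Solvers usually begin by shrinking the input with safe reduction rules.
Two of the best known are due to Alber, Fellows and Niedermeier~\cite{AFN}.
\Rule{1} puts a node into the solution if it dominates everything within distance two of one of its neighbors.
\Rule{2} argues similarly about pairs of nodes.
The rules are meant to be applied \emph{exhaustively}, that is, until they no longer change the instance.
On general graphs, the bounds in~\cite{AFN} are $\Oh{n^3}$ for a pass of \Rule{1}, $\Oh{n^4}$ for a pass of \Rule{2}, and $\Oh{n^5}$ for exhausting both.

Geis, Leonhardt, Meintrup, Meyer, Penschuck and Retschmeier~\cite{Geis} reduced the time for a pass of \Rule{1} to $\Oh{n+m}$.
They also strengthened the rule by ignoring nodes that are already dominated.
They iterate this version pass by pass, and some of their inputs need more than a thousand passes.
In the worst case $\Theta(n)$ passes are needed, which leads back to a bound of $\Oh{n(n+m)}$.
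For the original rule, \cite{Geis} states that a single pass is already exhaustive, but Section~\ref{sec:view} gives a counterexample on nine nodes.
Thus, to our knowledge, no near-linear algorithm was known for exhausting either version.
Geis et al.\ further ask whether the rules of higher order can be accelerated.

\medskip\noindent\textbf{Our Contributions.}
Our main result is a deterministic algorithm that exhausts the strengthened \Rule{1} in time $\Oh{(n+m)\log n}$ on every graph (Theorem~\ref{thm:one}).
Its output subsumes every sequence of applications of the original rule.
So all passes together cost only a logarithmic factor more than the first one.

For \Rule{2} we find all applicable pairs in time $\Oh{n(n+m)}$ (Theorem~\ref{thm:pass}).
Here, too, the fixed point costs little more than one pass: we exhaust both rules, in annotated form, in expected time $\Oh{n(n+m)\log^2n}$ (Theorem~\ref{thm:two}).
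For every fixed $k\ge2$, we list the type~3 neighbors of all sets of $k$ nodes in time $\Oh{n^{k-1}(n+m)}$ (Lemma~\ref{lem:list}).

Finally, we show that the exponents of these higher-order bounds are optimal on sparse graphs under the $k$-Orthogonal Vectors conjecture (Theorem~\ref{thm:lower}).
Under this conjecture, the linear running time of~\cite{Geis} therefore does not extend to \Rule{2}.

\medskip\noindent\textbf{Related Work.}
The closest work is~\cite{Geis}.
We take from it the language of witnesses and reference nodes, and the principle that a neighborhood should be compared with only one reference node.
That node is chosen there by degree, a choice that can change after every deletion.
We use a different mechanism.

Alber, Dorn and Niedermeier~\cite{ADN} generalized the two rules to sets of $k$ nodes.
Garnero, Sau and Thilikos~\cite{GST} adapted them to \textsc{Red-Blue Dominating Set}.
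Our annotated instances are instances of that problem, the sets $P(S)$ below are their private neighborhoods, and \Rule{1*} is their rule for a single node.
For planar graphs, van Bevern et al.~\cite{vB} compute a linear kernel in linear time.

In hypergraph terms, a witness is an alpha leaf in the sense of Brault-Baron~\cite{BB}.
A hypergraph can be emptied by removing alpha leaves exactly if it is acyclic, which Tarjan and Yannakakis~\cite{TY} test in linear time.
We need to detect alpha leaves in arbitrary hypergraphs while other elements are deleted as well.
Our lower bound follows the pattern of the reductions to domination problems in~\cite{PW,FKR}.

\section{Preliminaries}

Graphs are simple and undirected, with $V=\{1,\dots,n\}$ and $n\ge2$.
We write $N[x]$ and $N[S]$ for closed neighborhoods and put $M=\sum_x|N[x]|=n+2m$.
A node $x$ \emph{dominates} the elements and subsets of $N[x]$.
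We work on the word RAM.
A static dictionary on $M$ keys with constant lookup time can be built deterministically in time $\Oh{M\log M}$~\cite{HMP}.
Where our bounds allow for this preprocessing, we therefore test adjacency in constant time.

An \emph{annotated instance} consists of $G$, a set $A\subseteq V$ of \emph{candidates}, and a set $U\subseteq N[A]$ of \emph{uncovered} nodes.
The task is to dominate $U$ with as few candidates as possible.
Initially $A=U=V$.
To \emph{fix} $\rho$ means to put it into the solution and to remove $N[\rho]$ from $U$.
To \emph{exclude} a node means to remove it from $A$.
The graph itself does not change.
For $x\in V$, $u\in U$ and $I,S\subseteq V$, define
\[
x_I=N[x]\cap I\cap U,\qquad
B(u)=\bigcup_{x\in A\cap N[u]}x_U,\qquad
P(S)=\{u\in U\mid B(u)\subseteq N[S]\}.
\]
We call $x_I$ the \emph{$I$-trace} of $x$.
As $u\in B(u)$, we have $P(S)\subseteq N[S]$.
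The sets $A$, $U$ and $B(u)$ only shrink, so a node of $P(S)$ stays in $P(S)$ until it leaves $U$.

We recall the original rules.
A node of $N[S]\setminus S$ has type~1 if it has a neighbor outside $N[S]$.
Otherwise it has type~2 if it is adjacent to a node of type~1, and type~3 if not.
Denote the three classes by $N_1(S),N_2(S),N_3(S)$.
For $A=U=V$, the set $B(u)$ is the ball of radius two around $u$, and $N_3(S)=P(S)\setminus S$.

\Rule{1} applies to a \emph{reference node} $\rho$ if $N_3(\rho)\ne\emptyset$.
It deletes $N_2(\rho)\cup N_3(\rho)$ and attaches a gadget leaf to $\rho$.
We never take a gadget leaf as reference node, as this would only replace one isolated edge by another.
\Rule{2} applies to a pair $\{\rho,\sigma\}$ if $N_3(\rho,\sigma)$ is nonempty and no node of $N_2(\rho,\sigma)\cup N_3(\rho,\sigma)$ dominates it.
Equivalently, it is nonempty and no node other than $\rho$ and $\sigma$ dominates it.
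The rule then replaces neighbors of types~2 and~3 by a gadget that forces $\rho$, or $\sigma$, or both, or at least one of them.

\section{A Closer Look at Exhaustive Application}\label{sec:view}

We first show that one pass does not suffice even for the original rule.

\begin{observation}\label{obs:example}
An application of \Rule{1} can create a new reference node.
\end{observation}
\begin{proof}
Take the three triangles $\rho xy$, $\rho x\sigma$ and $x\sigma u$, a leaf $\ell$ at $\rho$, and a $4$-cycle $\sigma t_1t_2t_3$.
The balls of radius two around $\rho,x,\sigma,u$ contain $y$ and $t_1$.
The ball around $y$ contains $\ell$ and $u$, and those around $t_1,t_3$ contain $t_2$ and $u$.
Each of these pairs is at distance three.
The ball around $t_2$ is the $4$-cycle, which no node dominates.
Hence $\ell\in N_3(\rho)$ is the only type~3 relation.
\Rule{1} at $\rho$ deletes $y$.
Afterwards $N[x]\subseteq N[\sigma]$, and so $u\in N_3(\sigma)$.
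\end{proof}

One pass finds one reference node in this graph, and exhaustive application finds two.
This contradicts the last lemma of~\cite[Section~3.1]{Geis}.
It does not affect the linear-time search of~\cite{Geis} for the reference nodes of the input graph.

We will exhaust the following stronger rule, in which only uncovered nodes matter.

\begin{ruleone}
If $\rho\in A$ and $P(\rho)\neq\emptyset$, then fix $\rho$.
\end{ruleone}

A node $u\in P(\rho)$ is a \emph{witness} for $\rho$, and it satisfies $B(u)=\rho_U$.
The rule is safe, since any candidate that dominates $u$ can be exchanged for $\rho$.
On a long path, only the two outermost uncovered nodes are witnesses, so a pass covers only six nodes.
Adding a component $K_{s,s}$ with $s\ge2$, which has no witness, shows that repeated full passes can take time $\Theta(n(n+m))$ at any density.

The order of the applications is irrelevant:

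\begin{lemma}\label{lem:confluent}
All maximal sequences of applications of \Rule{1*} to an instance have the same length and end with the same set $U$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be witnesses for $\rho$ and $\sigma$.
If $u\in\sigma_U$, then $v\in\sigma_U\subseteq B(u)=\rho_U$, and hence also $\rho_U\subseteq B(v)=\sigma_U$.
The two applications then give the same instance.
The case $v\in\rho_U$ is symmetric.
Otherwise each witness survives the other application, and both orders lead to the same instance in two steps.
The claim follows by induction on $|U|$.
\end{proof}

\begin{lemma}\label{lem:subsume}
Consider a sequence of applications of \Rule{1} to $G$.
Its distinct reference nodes, in order of first use, form a valid sequence for \Rule{1*}.
After that sequence, every node $x\in V$ deleted by \Rule{1} has $x_U=\emptyset$.
\end{lemma}
\begin{proof}
Run both processes in parallel.
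When $x$ is deleted at $\rho$, each node of $N_G[x]$ lies in $N_G[\rho]$ or was deleted earlier.
By induction, $x_U=\emptyset$ from then on.

Now let $\rho$ be used for the first time, with $u\in N_3(\rho)$ in the current graph.
Every earlier reference node is still present and carries a gadget leaf, because this leaf gives it type~1 for all other reference nodes adjacent to it.
Such a leaf is not in $N[\rho]$, so it is at distance more than two from $u$.
Hence no earlier reference node dominates $u$, that is, $u\in U$.
Each $x\in N_G[u]$ is either deleted or has all its remaining neighbors in $N[\rho]$.
In both cases $x_U\subseteq N_G[\rho]$.
Thus $u$ is a witness for $\rho$.
\end{proof}

\section{Finding All Witnesses Under Deletions}\label{sec:finding}

In this section $A$ is fixed, and nodes leave $U$ one at a time in an order that is not known in advance.
We want to report each node as soon as it becomes a witness.
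To this end, we look at larger and larger parts of its surroundings.

\begin{definition}
Let $I\subseteq V$.
A node $u\in I\cap U$ is an \emph{$I$-witness} if some candidate $\kappa\in N[u]$ satisfies $x_I\subseteq\kappa_I$ for all candidates $x\in N[u]$.
\end{definition}

Every $u\in U$ is a $\{u\}$-witness, and the $V$-witnesses are the witnesses.
An $I$-witness remains one while it is in $U$, and it is an $L$-witness for each $L\subseteq I$ that contains it.
Put $M_I=\sum_{y\in I}|N[y]|$.

\begin{lemma}\label{lem:extend}
Let $L\subseteq I\subseteq V$.
Suppose that every node is announced when it becomes an $L$-witness.
Then every node of $L$ can be reported when it becomes an $I$-witness, in total time $\Oh{M_I}$.
\end{lemma}

The rest of the section proves this lemma.
Let $R=I\setminus L$.
Only candidates in $N[L]$ take part.
We keep their $L$-traces and $R$-traces as doubly linked lists, with pointers from each node to its occurrences.
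The construction has three parts.
\begin{enumerate}
\item The announcements reveal inclusions between $L$-traces. We record them in a forest.
\item Only a candidate with the same $L$-trace as its root can play the role of $\kappa$. We keep these candidates in a list and compare only list neighbors. Each node of an $R$-trace is represented by a token, which we discard for good once the root is known to account for it.
\item Each announced node waits at a single obstacle. We revisit it only after events that can pay for the visit.
\end{enumerate}
Algorithm~\ref{alg:update} gives the order of the operations defined below.

\begin{algorithm}[t]
Remove $y$ from all traces and its tokens from all queues\;
\lFor{each newly announced $L$-witness $u$}{\textsc{Link}$(u)$}
\lWhile{possible}{\textsc{Merge}}
\lWhile{possible}{\textsc{Absorb}}
Flush each closed candidate with an open anchor that lost its first token in line~1\;
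\lWhile{some node $u$ is due}{visit $u$}
\caption{Update after $y\in I$ has left $U$. Lines 2 to 6 are also run once at the start.}
\label{alg:update}
\end{algorithm}

\subsection{Building a forest of candidates}

A candidate is first \emph{open}, may later become \emph{closed}, and after that \emph{merged}.
The open candidates are the roots of a forest, which initially has no edges.
Each other candidate has a parent, which never changes, and an \emph{anchor}, which may change.
We count a candidate among its own ancestors.

\begin{description}
\item[\textnormal{\textsc{Link}$(u)$.}]
Let $\rho(u)$ be an open candidate in $N[u]$ with a largest $L$-trace.
Close the other open candidates in $N[u]$ and make them children of $\rho(u)$.
Set the anchor of every candidate in $N[u]\setminus\{\rho(u)\}$ to $\rho(u)$.
\end{description}

\begin{lemma}\label{lem:forest}
The forest has the following properties.
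\begin{enumerate}[label=(\roman*),noitemsep]
\item If $b$ is an ancestor of $a$, then $a_L\subseteq b_L$.
\item After $\textnormal{\textsc{Link}}(u)$, and as long as $u\in U$, the candidate $\rho(u)$ is open and is the root and the anchor of all other candidates in $N[u]$.
\item If $a$ has an open anchor $\rho$, then $\rho$ is the root of $a$, and all other ancestors of $a$ have anchor $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Deletions preserve (i).
When $u$ is announced, some candidate in $N[u]$ has an $L$-trace that contains the $L$-traces of all others.
By (i), its root lies in $N[u]$ and so has the same $L$-trace.
Hence $\rho(u)$ exists and has this trace too, and the new edges satisfy (i).

After the link, $\rho(u)$ is the only open candidate in $N[u]$.
By (i), it is the root of all candidates in $N[u]$.
In particular, an anchor is always set to the current root.
While $u\in U$, a parent of $\rho(u)$ would have to be a second open candidate in $N[u]$, so $\rho(u)$ stays open.
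This gives (ii).

For (iii), let $\textsc{Link}(u)$ be the operation that last set the anchor of $a$.
All ancestors of $a$ then lay in $N[u]$, so all except $\rho$ received the anchor $\rho$.
Since $\rho$ is still their root, no later link has changed this.
\end{proof}

\subsection{Comparing traces}

Each candidate $a$ owns a list $K(a)$ of candidates and a queue $Q(a)$ of \emph{tokens}.
Initially $K(a)$ has the single entry $a$, and $Q(a)$ has one token for each node of $a_R$.
We identify a token with its node, and a queue may come to hold several tokens for the same node.
There are three operations.

\begin{description}
\item[\textnormal{\textsc{Merge}.}]
If $a$ is closed, its anchor $\rho$ is open, and $|a_L|=|\rho_L|$, then move $K(a)$ to the end of $K(\rho)$ and $Q(a)$ to the end of $Q(\rho)$. Declare $a$ merged.
\item[\textnormal{\textsc{Absorb}.}]
If $x$ and $x'$ are neighbors in a list and $x_R\subseteq x'_R$, then remove the entry $x$. This does not affect the forest.
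\item[\textnormal{\textsc{Discard}.}]
If $a$ is closed, its anchor $\rho$ is open, and the first entry of $K(\rho)$ dominates the first token of $Q(a)$, then remove this token.
\end{description}

Only open candidates receive entries or tokens.
So the list and the queue of a merged candidate stay empty.
Let $\tp(x)$ be the lowest ancestor of $x$ that is not merged.

\begin{lemma}\label{lem:invariant}
Outside line~3 of Algorithm~\ref{alg:update}, every candidate $x$ satisfies the following.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $x_L=\tp(x)_L$. The entry and the tokens created for $x$, unless removed, are in $K(\tp(x))$ and $Q(\tp(x))$.
\item Some entry $\kappa$ of $K(\tp(x))$ has $x_R\subseteq\kappa_R$.
\item Every $y\in x_R$ has a token in the queue of an ancestor of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three statements hold initially, and deletions and links preserve them.

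Suppose that line~3 merges $a$ into $\rho$.
By Lemma~\ref{lem:forest}, each candidate strictly between $a$ and $\rho$ has the $L$-trace $\rho_L$ and the anchor $\rho$.
So it is merged by the end of line~3.
Hence every $x$ that had $\tp(x)=a$ now has $\tp(x)=\rho$, which preserves (i) and (ii).
Tokens move only to ancestors, which preserves (iii).

\textsc{Absorb} preserves (ii) because inclusion is transitive.

Finally, let \textsc{Discard} remove a token $y$ from $Q(a)$, and let $\kappa$ be the first entry of $K(\rho)$.
Then $y\in\kappa_R$ and $\tp(\kappa)=\rho$.
Since $\rho$ is a root, all other ancestors of $\kappa$ are merged and have empty queues.
By (iii) for $\kappa$, the queue $Q(\rho)$ holds a token $y$.
As $\rho$ is an ancestor of $a$, this token can replace the discarded one in (iii).
\end{proof}

The lists and queues determine the $I$-witnesses:

\begin{lemma}\label{lem:criterion}
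Suppose that lines 1 to 4 are complete.
An announced node $u\in U$ is an $I$-witness if and only if $K(\rho(u))$ has a single entry $\kappa$, and $\kappa$ dominates all tokens in $Q(a)$ for all candidates $a\in N[u]\setminus\{\rho(u)\}$.
\end{lemma}
\begin{proof}
Write $\rho=\rho(u)$.
By Lemma~\ref{lem:invariant}(i), all entries and tokens held by candidates in $N[u]$ were created for candidates in $N[u]$.

Let $u$ be an $I$-witness, and let $x\in N[u]$ be a candidate whose $I$-trace contains those of all candidates in $N[u]$.
Then $\tp(x)_L=x_L=\rho_L$.
If $\tp(x)\ne\rho$, then $\tp(x)$ is closed and has anchor $\rho$, so a merge is possible.
Hence $\tp(x)=\rho$, and by Lemma~\ref{lem:invariant}(ii) some entry $\kappa$ of $K(\rho)$ has $x_R\subseteq\kappa_R$.
Any list neighbor of $\kappa$ could be absorbed, so $\kappa$ is the only entry.
It dominates all tokens in question by the first paragraph.

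Conversely, assume the condition and let $x\in N[u]$ be a candidate.
Then $x_L\subseteq\rho_L=\kappa_L$.
Each $y\in x_R$ has a token at an ancestor $a$ of $x$, and $a\in N[u]$.
If $a\ne\rho$, then $y\in\kappa_R$ by assumption.
If $a=\rho$, the token was created for some $x'$ with $\tp(x')=\rho$, and $y\in x'_R\subseteq\kappa_R$ by Lemma~\ref{lem:invariant}(ii).
Thus $x_I\subseteq\kappa_I$.
\end{proof}

\subsection{Scheduling the tests}

To \emph{flush} $a$ means to apply \textsc{Discard} to $a$ as long as possible.
Each announced node $u$ has a cursor that runs once through the candidates in $N[u]\setminus\{\rho(u)\}$.
None of them is open, so their queues never grow.
To \emph{visit} $u$, we flush the candidate under the cursor, advance the cursor if that queue is empty, and repeat until a queue stays nonempty or the cursor reaches the end.
If the cursor is at the end and $|K(\rho(u))|=1$, we report $u$.

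An announced and unreported node $u\in U$ becomes \emph{due}, until its next visit, whenever
\begin{enumerate}[label=(\alph*),noitemsep]
\item $u$ is announced,
\item the entry of a candidate in $N[u]$ is absorbed, or
\item the queue of a closed candidate in $N[u]$ is emptied by a deletion, a discard or a merge.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
\emph{Correctness.}
All reports are correct by Lemma~\ref{lem:criterion}.
We claim that after each update, every announced and unreported $u\in U$ is in one of two situations.
Either its cursor is at the end and $|K(\rho(u))|\ge2$, or its cursor is at some $a$ and the first entry of $K(\rho(u))$ does not dominate the first token of $Q(a)$.
By Lemma~\ref{lem:criterion}, $u$ is then not an $I$-witness.

The claim held right after the last visit of $u$.
Since then, no entry of $K(\rho(u))$ was absorbed, by (b).
So this nonempty list has only grown at its end.
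If the cursor is at $a$, then $Q(a)$ was not emptied, by (c).
Its first token can have changed only in a flush, or in line~1, which is followed by a flush in line~5.
A flush that leaves the queue nonempty stops at a token as required.

\emph{Running time.}
The initialization, the removals in line~1 and the links take time $\Oh{M_I}$ in total.
Events (b) and (c) happen at most once per candidate $a$ and concern only the nodes of $N[a]\cap L$.
Hence there are $\Oh{M_I}$ visits.
Apart from a constant per visit and per removed token, visits and flushes spend their time on advancing cursors and discarding tokens.
Cursors never move back and tokens are never created again, so this costs $\Oh{M_I}$.

To find the merges, give each candidate $\rho$ an array of buckets numbered $0,\dots,|N[\rho]\cap L|$.
Keep each closed $a$ in bucket $|a_L|$ of its anchor.
This costs constant time per change of an anchor or a trace.
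The candidates that can be merged into an open $\rho$ are those in its bucket $|\rho_L|$.
As $a_L\subseteq\rho_L$, it suffices to inspect this bucket after a link at $\rho$ and after $\rho_L$ has shrunk.
A merge takes constant time.

To find the absorptions, keep for each ordered pair $(x,x')$ of list neighbors a pointer to the first node of $x_R$ outside $N[x']$.
It starts at the front of $x_R$ when the two entries become neighbors, and $x$ can be absorbed when it reaches the end.
Deleting a node of $x_R$ wakes at most two such pointers.
All other moves pass over common nodes of $x_R$ and $x'_R$.
The two pointers of a pair therefore cost an additional $\Oh{1+|N[x]\cap N[x']\cap R|}$.
Two entries remain neighbors until one of them is absorbed.
Charge the cost to that entry, or to the left one if neither is ever absorbed.
Each entry is charged at most twice, so the total is $\Oh{M_I}$.
\end{proof}

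\section{Applying and Extending the Reductions}\label{sec:applying}

\begin{theorem}\label{thm:one}
On every graph, \Rule{1*} can be applied exhaustively in deterministic time $\Oh{(n+m)\log n}$.
Compared with any sequence of applications of \Rule{1}, at least as many nodes are fixed, and every node $x\in V$ deleted by that sequence ends with $x_U=\emptyset$ and can be dropped.
\end{theorem}
\begin{proof}
Halve $V$ recursively down to single nodes.
At the start, announce each $u$ as a $\{u\}$-witness.
For each part $I$ with halves $L$ and $L'$, run Lemma~\ref{lem:extend} for $L\subseteq I$ and for $L'\subseteq I$.
Together the two structures report all $I$-witnesses, and these reports are the announcements for the next level.
When a node leaves $U$, update the parts that contain it from the bottom up.
On each of the $\lceil\log_2n\rceil$ levels, the numbers $M_I$ sum to at most $M$, and the initial traces are obtained by splitting those of the level above.
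Including the adjacency dictionary, the total time is $\Oh{M\log n}$.

Keep the reported $V$-witnesses in a queue.
Take the next one, $u$.
If it is still in $U$, fix a candidate $\rho\in N[u]$ with largest $|\rho_U|$, and remove the nodes of $\rho_U$ from $U$ one by one.
As the sizes $|x_U|$ can be maintained in total time $\Oh{M}$, finding $\rho$ costs $\Oh{|N[u]|}$.
When the queue is empty, no witness is left.
The comparison with \Rule{1} follows from Lemmas~\ref{lem:confluent} and~\ref{lem:subsume}.
\end{proof}

Geis et al.\ also prune edges between covered nodes, and covered nodes with at most one uncovered neighbor.
It suffices to do this once at the end, in linear time.
The first operation changes no $U$-trace.
The second removes only traces of the form $\emptyset$ or $\{u\}$, while $u$ itself remains a candidate.
So no set $B(u)$ changes and no new witness arises.

\subsection{Finding all applicable pairs}

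For a single pass over sets of two or more reference nodes, counting is enough.
In this subsection $A=U=V$.

\begin{lemma}\label{lem:list}
For fixed $k\ge2$, all pairs $(u,S)$ with $|S|=k$ and $u\in P(S)$ can be listed, in increasing order of $u$, in time $\Oh{n^{k-1}(n+m)}$.
\end{lemma}
\begin{proof}
If $u\in P(S)$, then $S=W\cup\{\rho\}$ with $\rho\in N[u]$ and $|W|=k-1$.
For any $\rho\in N[u]$ we have $N[\rho]\subseteq B(u)$, and hence
\[
u\in P(W\cup\{\rho\})\iff |B(u)\setminus N[W]|=|N[\rho]\setminus N[W]|.
\]
Compute all balls $B(u)$ in time $\Oh{nM}$.
For each of the $2n$ sets $X$ of the form $B(u)$ or $N[\rho]$, and each set $W'$ of $k-2$ nodes, mark $X\setminus N[W']$.
One scan of the graph then gives $|X\setminus N[W'\cup\{\sigma\}]|$ for all $\sigma$.
This takes time $\Oh{n^{k-1}M}$ in total.
Afterwards, each of the $\Oh{n^{k-1}M}$ triples $(u,\rho,W)$ is tested in constant time.
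Duplicates are avoided by remembering the last node listed for each $S$.
\end{proof}

\begin{theorem}\label{thm:pass}
All pairs to which \Rule{2} applies, together with their type~3 neighbors, can be found in deterministic time $\Oh{n(n+m)}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:list} gives the sets $P(\rho,\sigma)$ as sorted lists of total length $\Oh{nM}$.
Group equal lists by lexicographic sorting, in time $\Oh{nM}$~\cite{AHU}.
The set $P(\rho,\sigma)$ depends only on $N[\rho]\cup N[\sigma]$.
If it contains $u$, with $u\in N[\rho]$ say, then this union equals $B(u)\cup N[\sigma]$.
So each $u$ occurs in at most $n$ distinct lists.

For each distinct list $P$, compute the nonzero counters $|N[x]\cap P|$ and the number of counters of each value.
This costs $\Oh{\sum_{u\in P}|N[u]|}$, and thus $\Oh{nM}$ overall.
For each pair $\{\rho,\sigma\}$ with this list, temporarily take $\rho$ and $\sigma$ out of $P$ and update the counters.
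This costs $\Oh{|N[\rho]|+|N[\sigma]|}$, which also sums to $\Oh{nM}$.
The remaining set is $N_3(\rho,\sigma)$.
The rule applies exactly if it is nonempty and no counter, other than those of $\rho$ and $\sigma$, equals its size.
\end{proof}

\subsection{Exhausting both rules}

On annotated instances, \Rule{2} needs no gadgets.

\begin{ruletwo}
Let $\rho\ne\sigma$ be candidates such that $P=P(\rho,\sigma)$ is nonempty and no other candidate dominates $P$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If one of the two does not dominate $P$, then fix the other.
\item If both dominate $P$, then exclude all other candidates $x$ with $x_U\subseteq N[\rho]\cup N[\sigma]$.
\end{enumerate}
\end{ruletwo}

\begin{lemma}
\Rule{2*} is safe.
\end{lemma}
\begin{proof}
Consider the nodes of an optimal solution that dominate some node of $P$.
Their $U$-traces lie in $N[\rho]\cup N[\sigma]$.
If there are at least two of them, exchange them for $\rho$ and $\sigma$.
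If there is only one, it dominates $P$ and so is $\rho$ or $\sigma$.
In case (a), the solution now contains the node to be fixed.
In case (b), it contains one of $\rho,\sigma$, and any excluded nodes in it can be exchanged for the other.
\end{proof}

For $A=U=V$, the rule applies whenever \Rule{2} does, because $N_3(\rho,\sigma)\subseteq P$.
Case (a) corresponds to the gadgets that force a node.
If neither node dominates $P$, then the second one is fixed afterwards by \Rule{1*}.
After case (b), only $\rho$ and $\sigma$ can dominate a node of $P$, so this node acts as the gadget that forces one of them.

Optionally, we also admit the two \emph{inclusion rules} of Weihe~\cite{Weihe}.
The first excludes a candidate $x$ if $x_U\subseteq N[x']$ for another candidate $x'$.
The second removes $u'$ from $U$ if $A\cap N[u]\subseteq N[u']$ for another $u\in U$.
A \emph{step} is an application of any of these rules that changes the instance.
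It shrinks either $A$ or $U$, so there are at most $2n$ steps.
We treat the initialization as one further step.

We first track the sets $P(\rho,\sigma)$.
The method combines watched elements, as used in SAT solvers~\cite{Chaff}, with the standard bound on the number of records in a random order.

\begin{lemma}\label{lem:track}
For any sequence of steps that does not depend on the random choices, all insertions into and deletions from the sets $P(\rho,\sigma)$ with $\rho,\sigma\in A$ can be reported after each step, in expected total time $\Oh{nM\log^2n}$.
There are $\Oh{nM}$ such changes.
\end{lemma}
\begin{proof}
We maintain all sets $B(u)$ by means of the counters $|A\cap N[u]\cap N[y]|$.
This takes total time $\Oh{n^2+\sum_x|N[x]|^2}=\Oh{nM}$.

Consider the at most $nM$ triples $(u,\rho,\sigma)$ with $u\in\rho_U$ and distinct $\rho,\sigma\in A$.
A triple is dropped when these conditions cease to hold.
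Its set $\Delta=B(u)\setminus(N[\rho]\cup N[\sigma])$ only shrinks.
The node $u$ enters $P(\rho,\sigma)$ when $\Delta$ becomes empty, and leaves it when $u$ leaves $U$.
This bounds the number of changes.

Order $V$ uniformly at random and build a balanced binary tree of intervals of this order.
Since $\rho_U\subseteq B(u)$, each interval $J$ satisfies
\begin{equation}\label{eq:count}
|\Delta\cap J|=|B(u)\cap J|-|B(u)\cap N[\sigma]\cap J|-|\rho_U\cap J|+|\rho_U\cap N[\sigma]\cap J|.
\end{equation}
For each of the $2n$ sets $X$ of the form $B(u)$ or $\rho_U$, store the numbers $|X\cap J|$ in a copy of the tree.
For each $X$ and $\sigma$, store the numbers $|X\cap N[\sigma]\cap J|$ in a copy of the subtree of intervals that meet $N[\sigma]$.
These trees have total size $\Oh{nM\log n}$.
Adding $y$ to $X$ at the start, or removing it later, changes $\Oh{|N[y]|\log n}$ numbers.
So all of them are maintained in time $\Oh{nM\log n}$.
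By~\eqref{eq:count}, a simultaneous descent in four trees finds the first node of $\Delta$, or shows that $\Delta=\emptyset$, in time $\Oh{\log n}$.

Each triple watches the first node $y$ of its set $\Delta$ and is kept in a list for $(u,y)$.
It searches again only after a step in which $y$ has left $B(u)$.
Number the initial nodes of $\Delta$ as $y_1,y_2,\dots$, from the last to leave to the first, with ties broken by index.
Then $y_i$ is watched only if it precedes $y_1,\dots,y_{i-1}$ in the random order, which has probability $1/i$.
So a triple makes $\Oh{\log n}$ searches in expectation.
\end{proof}

It remains to track which candidates dominate $P(\rho,\sigma)$.
As in Theorem~\ref{thm:pass}, pairs with the same union $Z(\rho,\sigma)=\rho_U\cup\sigma_U$ should share this work.
There is a new danger: once $\rho$ is excluded, $B(u)$ may shrink, and $u$ might reappear with the same $\sigma$ and a smaller union.
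The precondition of \Rule{2*} prevents this.

\begin{lemma}\label{lem:persist}
Suppose that at some time $\rho,\sigma\in A$ and $u\in P(\rho,\sigma)\setminus N[\sigma]$.
Then $B(u)\cup\sigma_U=Z(\rho,\sigma)$ for as long as $u\in U$ and $\sigma\in A$, even after $\rho$ is excluded.
\end{lemma}
\begin{proof}
While $\rho\in A$, the claim follows from $\rho_U\subseteq B(u)\subseteq Z(\rho,\sigma)$.
Consider a step that excludes $\rho$ but not $\sigma$.
We show that just before this step, $u\in P(\alpha,\sigma)$ for a candidate $\alpha$ that survives it.
Then $Z(\alpha,\sigma)=B(u)\cup\sigma_U=Z(\rho,\sigma)$ at that time.
Equal unions stay equal as $U$ shrinks, so we can continue by induction with $\alpha$ in place of $\rho$.

If the step is an inclusion rule, then $\rho_U\subseteq N[\alpha]$ for another candidate $\alpha$, which is as required.
Otherwise it is \Rule{2*}(b) for a pair $\{\alpha,\beta\}$ that does not contain $\rho$, and $\rho_U\subseteq Z(\alpha,\beta)$.
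Since $u\in\rho_U$, we may assume $u\in N[\alpha]$, and hence $\alpha\ne\sigma$.
As we are in case (b),
\[
P(\alpha,\beta)\subseteq\alpha_U\subseteq B(u)\subseteq Z(\rho,\sigma).
\]
By the precondition of the rule, $\rho$ does not dominate $P(\alpha,\beta)$.
So $\sigma$ dominates some $z\in P(\alpha,\beta)$, and $\sigma_U\subseteq B(z)\subseteq Z(\alpha,\beta)$.
Because $\sigma$ is not excluded, it must be $\beta$.
Thus $B(u)\subseteq\rho_U\cup\sigma_U\subseteq Z(\alpha,\sigma)$.
\end{proof}

The \emph{status} of a pair of candidates says whether it meets the precondition of \Rule{2*} and, if so, which of its two nodes dominate $P$.

\begin{lemma}\label{lem:status}
Given the changes of Lemma~\ref{lem:track}, the status of all pairs of candidates can be maintained in total time $\Oh{nM\log^2n}$, with $\Oh{nM}$ evaluations of a status.
\end{lemma}
\begin{proof}
\emph{Classes.}
We partition all pairs of nodes into classes with a union-find structure, so that the pairs of a class have the same union $Z$.
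Each class has a table with a set $T$, the nonzero counters $|N[x]\cap T|$ for $x\in A$, and the number of counters of each value.
With balanced search trees, inserting $u$ into $T$ or deleting it costs $\Oh{|N[u]|\log n}$.
Initially each pair is its own class, with $T=\emptyset$.

After a step, we first delete the counters of excluded nodes and the members that have left $U$, using back pointers.
Then we treat each $u$ that has entered some $P(\rho,\sigma)$, where $u\in N[\rho]$ without loss of generality.
\begin{itemize}[noitemsep]
\item If $u\notin N[\sigma]$, unite the class of the pair with the class of the first pair for which this case occurred with the same $u$ and $\sigma$. By Lemma~\ref{lem:persist}, both unions equal $B(u)\cup\sigma_U$.
\item Unite the classes of all pairs that $u$ has entered in this step with $u\in N[\rho]\cap N[\sigma]$. All these unions equal $B(u)$.
\end{itemize}
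Uniting two classes unites their sets $T$.
In either case we then insert $u$ into $T$, unless it is already there.
Call this a \emph{fresh} insertion.
Every $u\in T$ satisfies $B(u)\subseteq Z$.
Conversely, for each pair of candidates in the class, every node of its set $P$ has been inserted.
So after each step, $T=P(\rho,\sigma)$ for all pairs of candidates in the class.

\emph{Cost of the tables.}
A node $u$ has at most one fresh insertion per $\sigma$ in the first case, and at most one per step in the second.
That makes $\Oh{n}$ in all.
Give each the weight $|N[u]|$, and let the weight of a class be the sum over all fresh insertions ever made into it or its constituents.
The total weight is $\Oh{nM}$.
When uniting two classes, insert the members of the lighter table into the heavier one.
Each unit of weight is on the lighter side $\Oh{\log n}$ times.
Deletions are charged to insertions, so the tables cost $\Oh{nM\log^2n}$.

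\emph{Evaluations.}
Call a counter \emph{full} if it equals $|T|$.
The status of $\{\rho,\sigma\}$ can be read in time $\Oh{\log n}$ from the number of full counters and the counters of $\rho$ and $\sigma$.
It can change only if $P(\rho,\sigma)$ changes, or if an exclusion deletes a full counter and leaves at most two.
In the first case we mark the pair.
In the second we mark all pairs of candidates in the class, dropping other pairs from the list of the class when we meet them.
Marked pairs are evaluated at the end of the step.
While $P(\rho,\sigma)$ is unchanged, the number of candidates that dominate it cannot grow.
So the second case affects a pair at most three times between consecutive changes of its set $P$.
This gives $\Oh{nM+n^2}=\Oh{nM}$ evaluations.
\end{proof}

\begin{theorem}\label{thm:two}
On every graph, \Rule{1*} and \Rule{2*}, with or without the inclusion rules, can be applied exhaustively in expected time $\Oh{n(n+m)\log^2n}$.
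The output does not depend on the random choices.
\end{theorem}
\begin{proof}
We have to find the next step.
For \Rule{1*}, compare $|B(u)|$ with $|\rho_U|$ for all $u\in U$ and $\rho\in A\cap N[u]$, in time $\Oh{M}$ per step.
For the inclusion rules, maintain all numbers $|x_U\setminus N[x']|$ and $|(A\cap N[u])\setminus N[u']|$.
Removing $y$ from $U$ or $A$ costs $\Oh{n|N[y]|}$ here.
The pairs to which an inclusion rule or \Rule{2*}(a) applies are kept in search trees, and so are the pairs in case (b).

A pair in case (b) gives a step only if there is something to exclude.
To \emph{examine} such a pair means to set up the counters $|x_U\setminus Z(\rho,\sigma)|$ for all $x$, and a list of the other candidates whose counter is zero.
We maintain both until the end, at total cost $\Oh{M}$ per pair.
When no other step is available, we first check the pairs already examined.
Then we examine further pairs in case (b), until one gives a step or none is left.

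At most $n$ examinations lead directly to a step.
If an examination does not, then any $u\in P(\rho,\sigma)$ has $A\cap N[u]=\{\rho,\sigma\}$, since a third candidate in $N[u]$ could be excluded.
As $A$ only shrinks, each $u$ has this property for at most one pair.
Hence at most $2n$ pairs are ever examined.

All of this costs $\Oh{nM\log n}$ on top of Lemmas~\ref{lem:track} and~\ref{lem:status}.
We make every choice by a fixed priority of the rules and then by node indices.
The sequence of steps is thus determined by $G$, as Lemma~\ref{lem:track} requires.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

An instance of $k$-\textsc{Orthogonal Vectors} ($k$-OV) consists of $k$ lists of $t$ vectors from $\{0,1\}^d$.
The question is whether one can choose a vector from each list so that their coordinatewise product is zero.
The $k$-OV conjecture, which originates in work of Williams~\cite{Williams}, says that no randomized algorithm decides this in time $t^{k-\varepsilon}d^{\Oh{1}}$ for any $\varepsilon>0$.
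For this form of it, see~\cite[Conjecture~6]{FO}.

\begin{theorem}\label{thm:lower}
Fix $k\ge2$ and $\varepsilon>0$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Under the $k$-OV conjecture, one cannot decide in time $\Oh{(n+m)^{k-\varepsilon}}$ whether some set of $k$ nodes has a type~3 neighbor.
\item Under the $2$-OV conjecture, time $\Oh{(n+m)^{2-\varepsilon}}$ suffices neither to decide whether \Rule{2} applies to some pair, nor to exhaust \Rule{1*} and \Rule{2*}.
\item Let $\varepsilon\le\delta\le1$. An algorithm that lists all pairs to which \Rule{2} applies in time $\Oh{n^{2+\delta-\varepsilon}}$ on graphs with $\Oh{n^{1+\delta}}$ edges yields an $\Oh{t^{3-\varepsilon}}$ algorithm for the Boolean product of $t\times t$ matrices, by a combinatorial reduction.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Construction.}
Take a $k$-OV instance.
The ground set $X$ consists of the $d$ coordinates, elements $g_2,\dots,g_k$, and $k+1$ dummies.
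A vector of the first list gives a set $a\subseteq X$, made of its $1$-coordinates, all $g_i$, and the dummies.
A vector of list $i\ge2$ gives a set $b\subseteq X$, made of its $0$-coordinates, $g_i$, and the dummies.
The instance is positive exactly if some $a$ is covered by at most $k-1$ sets $b$.

The graph contains $k+1$ copies $X_0,\dots,X_k$ of $X$.
Each node of these copies is identified with one node of its own hypercube of dimension $2k$.
For each $b$, add a node $\sigma_b$ adjacent to all copies of the elements of $b$.
For each $a$, add nodes $u_{a,j}$ and $x_{a,j,i}$ with $j\in\{1,2\}$ and $0\le i\le k$, and a node $\rho_a$ adjacent to all of them.
Join $x_{a,j,i}$ to $u_{a,j}$ and to the copy of $a$ in $X_i$.
The graph has $\Oh{t+d}$ nodes and $\Oh{td}$ edges.

\emph{Positive instances.}
The ball $B(u_{a,j})$ consists of $N[\rho_a]$ and the copies of $a$.
So if $b_2,\dots,b_k$ cover $a$, then $u_{a,1}$ and $u_{a,2}$ are type~3 neighbors of $\{\rho_a,\sigma_{b_2},\dots,\sigma_{b_k}\}$.
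Only $\rho_a$ dominates both of them.
For $k=2$, both \Rule{2} and \Rule{2*}(a) therefore apply to this pair.

\emph{Negative instances.}
Suppose that $B(v)\subseteq N[S]$ with $|S|\le k$.
If $v$ lies in a hypercube, then $B(v)$ contains $1+2k+\binom{2k}{2}=k(2k+1)+1$ nodes of this cube.
This is impossible, since no node dominates more than $2k+1$ of them.
If $v$ is some $\sigma_b$ or $x_{a,j,i}$, then it has neighbors in at least $k+1$ cubes.
In each of them, $B(v)$ contains a node that can only be dominated from inside that cube, which is again impossible.

So $v$ is $\rho_a$ or $u_{a,j}$ for some $a$, and $B(v)$ contains $\rho_a$ and all copies of $a$.
As no $\sigma_b$ dominates $\rho_a$, the set $S$ has at most $k-1$ nodes of the form $\sigma_b$.
Every other node dominates elements of at most one $X_i$.
Hence one of the $k+1$ copies of $a$ is dominated by the nodes $\sigma_b\in S$ alone, and the instance is positive.
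Thus, in a negative instance, $P(S)=\emptyset$ whenever $|S|\le k$, and none of the rules in (ii) applies.
This proves (i) and (ii).

\emph{Matrix products.}
For $k=2$, the same argument shows that \Rule{2} applies to $\{\rho_a,\sigma_b\}$ exactly if $a\subseteq b$, because this pair dominates no $\rho_{a'}$ from another vector.
The applicable pairs therefore reveal the zeros of the Boolean product of a $t\times d$ and a $d\times t$ matrix.
With $d=\lceil t^\delta\rceil$, a square product is the disjunction of $\Oh{t^{1-\delta}}$ such products.
Each takes time $\Oh{t^{2+\delta-\varepsilon}}$, which proves (iii).
\end{proof}

Since the conjecture allows factors polynomial in $d$, the reduction also rules out running times of the form $n^{k-\varepsilon}(1+m/n)^{\Oh{1}}$.
In this sense the exponents in Lemma~\ref{lem:list} and in Theorems~\ref{thm:pass} and~\ref{thm:two} (without the inclusion rules) are optimal on sparse graphs.
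On denser graphs, part (iii) leaves room for algorithms based on fast matrix multiplication.

\section{Conclusion and Outlook}

For both rules of Alber et al., in annotated form, the fixed point can be reached within polylogarithmic factors of the above bounds for one pass.
The time is near-linear for \Rule{1} and near $nm$ for \Rule{2}, and under the Orthogonal Vectors conjecture the gap between the two is real.

We have not been able to remove the factor $\log n$ from Theorem~\ref{thm:one}, so exhausting \Rule{1} in linear time remains open.
Theorem~\ref{thm:two} uses randomization and $\Oh{n(n+m)\log n}$ space, and it returns an annotated instance rather than a graph with gadgets.
For $k\ge3$ we have treated the type~3 neighbors, but not the further conditions of the rules in~\cite{ADN}.
We have not implemented the algorithms, and their practical value is still to be tested.

\end{document}
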